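\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\EuScript{O}}
\newcommand{\BO}{\mathbb{B}_{\OO}}
\newcommand{\Zc}{\mathbb{Z}[\mathbf{c}]}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Planar border basis schemes via a determinant]{A determinant proof that planar border basis schemes are complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ideal of a border basis scheme in two variables is generated by the entries of the commutator of two matrices. Huibregtse showed that, in characteristic $0$, an explicit subset of these entries generates the ideal and exhibits the scheme as a complete intersection. We give a short, self-contained proof based on the fact that a multiplicative commutator has determinant $1$. The redundant entries are eliminated over the integers, so the theorem holds in every characteristic.
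\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Let $K$ be a field, and let $\mathbb{T}^2$ be the set of monomials in $x$ and $y$. Fix an \textbf{order ideal} $\OO \subseteq \mathbb{T}^2$, meaning a finite nonempty set that contains all divisors of its members. Write $\mu$ for its size, and $\nu$ for the size of its \textbf{border}
\[
   \partial\OO\ =\ (x\OO \cup y\OO) \setminus \OO.
\]
The ideals of $K[x,y]$ whose quotients have basis $\OO$ are parameterized by the \textbf{border basis scheme} $\BO \subseteq \mathbb{A}^{\mu\nu}$. Its equations are the entries of $XY - YX$, where $X$ and $Y$ are the generic multiplication matrices of $\OO$.

Huibregtse \cite[Th.\ 11.4]{Huib} proved that, when $\operatorname{char}(K) = 0$, one may discard both the entries that are ``trivially $0$'' and a further $\mu$ entries that he calls ``extreme.'' This leaves $(\nu-2)\mu$ equations, and shows that $\BO$ is a complete intersection. He constructs a family of syzygies from traces of telescoping sums, determines their constant coefficients with the help of a multi-grading, and orders the extreme entries so that the syzygies form a triangular system \cite[Secs.\ 4, 7, 8, 11]{Huib}. Solving that system requires division by positive integers.

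Here the trace syzygies and their analysis are replaced by the identity
\[
   \det\left(PQP^{-1}Q^{-1}\right)\ =\ 1, \qquad P = \Id - zX,\quad Q = \Id - wY,
\]
where $z$ and $w$ are nilpotent scalars. Suppose that some extreme entry survives modulo the proposed generators. For suitable $z$ and $w$, the matrix $PQP^{-1}Q^{-1}$ is then triangular with exactly one diagonal entry different from $1$, which is absurd. No division by an integer occurs, so the hypothesis on the characteristic disappears.

The identity is expanded in Section \ref{sec:Det}, and the theorem is proved in Section \ref{sec:Main}. Sections \ref{sec:BBS} and \ref{sec:Gens} contain the definitions, a bound on $\dim \BO$, and the count of the generators. The proofs use only linear algebra and basic dimension theory. In particular, they use no result of \cite{Huib}, nor the theorem of Fogarty \cite{Fog} from which the dimension is obtained there. I know of no earlier proof of the theorem other than Huibregtse's. For later work on planar border basis schemes, aimed at eliminating indeterminates, see \cite[Sec.\ 6]{KLR} and the survey \cite{Rob}.

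Several ideas are borrowed. The choice of generators is Huibregtse's. So is the idea of treating the highest row of extreme entries first, so that the relevant monomials stay inside $\OO$ \cite[Lem.\ 11.3]{Huib}. Determinants of multiplicative commutators of resolvents are classical in operator theory, through the work of Pincus \cite{Pin}, Helton and Howe \cite{HH}, and Brown \cite{Bro}. A close relative of the elimination step is the fact that a complex solution of $[B_1,B_2] + ij = 0$, with $i$ a cyclic vector and $j$ a covector, has $j = 0$; see \cite[Ch.\ 2]{Nak} and \cite[Sec.\ 5.6]{Gin} for proofs using traces. Finally, Lemma \ref{lem:dim} is a standard argument. It combines the dimension of the variety of commuting pairs \cite{MT, Ger} with the description of the Hilbert scheme by matrices and a cyclic vector \cite[Ch.\ 1]{Nak}.

\section{Planar border basis schemes} \label{sec:BBS}

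We follow the construction of \cite[Sec.\ 3]{KR}, but index rows and columns by monomials. Take $\mu\nu$ indeterminates $\mathbf{c} = (c_{t,m})$, where $t \in \OO$ and $m \in \partial\OO$. In the free $\Zc$-module with basis $\{e_t \mid t \in \OO\}$, put
\[
   e_m\ =\ \sum_{t \in \OO} c_{t,m}\, e_t \qquad (m \in \partial\OO).
\]
The \textbf{generic multiplication matrices} are defined by
\[
   X e_t = e_{xt}, \qquad Y e_t = e_{yt} \qquad (t \in \OO).
\]
Since $\OO$ is closed under taking divisors,
\begin{equation} \label{eqn:shift}
   X^i Y^j e_t\ =\ e_{x^i y^j t} \qquad \text{whenever } x^i y^j t \in \OO.
\end{equation}
Let $\rho_{s,t}$ denote the entry in row $s$ and column $t$ of
\[
   C\ =\ XY - YX.
\]
The images of the $\rho_{s,t}$ generate an ideal $I(\BO) \subseteq K[\mathbf{c}]$, and by definition $\BO = \Spec(K[\mathbf{c}]/I(\BO))$.

\begin{lem} \label{lem:dim}
The scheme $\BO$ is nonempty and has dimension at most $2\mu$.
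\end{lem}

\emph{Proof:}
At $\mathbf{c} = 0$, the matrices $X$ and $Y$ represent multiplication by $x$ and $y$ on $K[x,y]/(\mathbb{T}^2 \setminus \OO)$, so they commute. Hence $\BO$ is nonempty.

To bound the dimension we may assume that $K$ is algebraically closed. Let $Z$ be the variety of commuting pairs $(A,B)$ of $(\mu \times \mu)$-matrices. If the matrices commuting with $A$ form a space of dimension $d$, then the conjugacy class of $A$ has dimension $\mu^2 - d$. The pairs in $Z$ with first member in that class therefore form a set of dimension $\mu^2$. Only finitely many classes share a characteristic polynomial, so $\dim Z \leq \mu^2 + \mu$. Now consider the morphism
\[
   \GL_\mu(K) \times \BO(K) \rightarrow Z \times K^\mu, \qquad
   (g, \mathbf{c}) \mapsto (A,B,v) = (gXg^{-1},\, gYg^{-1},\, g e_1).
\]
By (\ref{eqn:shift}), we have $g e_{x^i y^j} = A^i B^j v$ for $x^i y^j \in \OO$. So $(A,B,v)$ determines $g$, and hence $X$ and $Y$, whose entries include all the $c_{t,m}$. The morphism is thus injective, and $\mu^2 + \dim \BO \leq (\mu^2 + \mu) + \mu$.
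\qedsymbol

\section{Trivial and extreme generators} \label{sec:Gens}

If $xt \in \OO$ and $yt \in \OO$, then $XYe_t = e_{xyt} = YXe_t$, so column $t$ of $C$ vanishes. The entries of such a column are called \textbf{trivially} $\mathbf{0}$. The entry $\rho_{s,t}$ is called \textbf{extreme} if
\begin{equation} \label{eqn:extreme}
   s \text{ is a power of } y \text{ (possibly $1$)}, \qquad s \mid t, \qquad \text{and} \qquad yt \notin \OO.
\end{equation}
Both terms refer to the position $(s,t)$, and entries are counted by position.

\begin{rem}
These are the notions of \cite{Huib}, with $x_1 = x$ and $x_2 = y$. There $\rho_{s,t}$ is pictured as an arrow from $s$ to $xyt$. It is extreme when $s = y^u$ for some $u$, $yt \notin \OO$, and both components of the arrow are positive. For $t = x^a y^h$ these components are $a+1$ and $h+1-u$, so the last requirement says that $s \mid t$.
\end{rem}

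\begin{lem} \label{lem:count}
Exactly $(\nu-2)\mu$ entries of $C$ are neither trivially $0$ nor extreme.
\end{lem}

\emph{Proof:}
Let $N = \{t \in \OO \mid xt,\, yt \in \OO\}$. Then
\[
   x\OO \cap y\OO\ =\ xyN \qquad \text{and} \qquad x\OO \cup y\OO\ =\ (\OO \cup \partial\OO) \setminus \{1\}.
\]
Hence $2\mu - |N| = \mu + \nu - 1$, and the entries that are not trivially $0$ fill $\mu - |N| = \nu - 1$ columns. The extreme entries lie in these columns. There are $\mu$ of them, since $(y^u, x^a y^h) \mapsto x^a y^u$ is a bijection from the extreme positions onto $\OO$: one recovers $h$ as the largest exponent with $x^a y^h \in \OO$.
\qedsymbol

\section{A matrix of determinant $1$} \label{sec:Det}

\begin{lem} \label{lem:det}
Let $X$ and $Y$ be any $(\mu \times \mu)$-matrices over a commutative ring $R$, let $C = XY - YX$, and let $a, b \geq 0$. Over the ring $R[z,w]/(z^{a+2}, w^{b+2})$, the matrix
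\[
   G\ =\ \Id + \sum_{i=0}^{a} \sum_{j=0}^{b} z^{i+1} w^{j+1}\, C X^i Y^j
\]
has determinant $1$.
\end{lem}

\emph{Proof:}
The matrices $P = \Id - zX$ and $Q = \Id - wY$ have inverses $\sum_i z^i X^i$ and $\sum_j w^j Y^j$, and $PQ = QP + zwC$. Therefore
\[
   PQP^{-1}Q^{-1}\ =\ \Id + zw\, C P^{-1} Q^{-1}\ =\ G,
\]
and the left side has determinant $1$.
\qedsymbol
\medskip

The following example, which is not needed in the sequel, shows the lemma at work.

\begin{exmp} \label{exmp:box}
For $a = b = 1$, comparing coefficients in $\det G = 1$ gives
\[
   \Tr(C) = \Tr(CX) = \Tr(CY) = 0, \qquad \Tr(CXY) + \sigma_2(C) = 0,
\]
where $\sigma_2(C)$ is the sum of the principal $(2 \times 2)$-minors of $C$. Take $\OO = \{1, y, x, xy\}$. The extreme entries are $\rho_{y,y}$, $\rho_{y,xy}$, $\rho_{1,y}$, and $\rho_{1,xy}$, and we compute modulo all the others. The first two relations become $\rho_{y,y} = 0$ and $\rho_{y,xy} = 0$. Only row $1$ of $C$ now remains, so $\sigma_2(C) = 0$, and the last two relations become $\rho_{1,y} = 0$ and $\rho_{1,xy} = 0$.
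\end{exmp}

\section{The theorem for an arbitrary $\OO \subseteq \mathbb{T}^2$} \label{sec:Main}

\begin{thm} \label{thm:main}
Let $\OO \subseteq \mathbb{T}^2$ be an order ideal, and let $J \subseteq \Zc$ be the ideal generated by the $(\nu-2)\mu$ entries $\rho_{s,t}$ that are neither trivially $0$ nor extreme.
\begin{enumerate}
  \item Every entry of $C$ belongs to $J$.
  \item Over any field $K$, these $(\nu-2)\mu$ entries form a minimal generating set of $I(\BO)$, and $\BO$ is a complete intersection of dimension $2\mu$ in $\mathbb{A}^{\mu\nu}$.
\end{enumerate}
\end{thm}

\emph{Proof:}
(1) Work over $R = \Zc/J$, where every non-zero entry of $C$ is extreme, and suppose that $C \neq 0$. By (\ref{eqn:extreme}), the non-zero rows of $C$ are indexed by powers of $y$. Let $y^u$ be the highest of these powers, and choose $t \in \OO$ with $\rho_{y^u,t} \neq 0$. Since $y^u \mid t$, we can write $t = x^a y^{u+b}$ with $a, b \geq 0$. Let $G$ be the matrix of Lemma \ref{lem:det} for this $a$ and $b$.

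Like $C$, the matrix $G - \Id$ vanishes outside the rows $1, y, \dots, y^u$. We compute its columns with the same indices. For $k \leq u$, $i \leq a$, and $j \leq b$, the monomial $x^i y^{k+j}$ divides $t$, so (\ref{eqn:shift}) gives
\[
   (G - \Id)\, e_{y^k}\ =\ \sum_{i=0}^{a} \sum_{j=0}^{b} z^{i+1} w^{j+1}\, C e_{x^i y^{k+j}}.
\]
If $k < u$, then $y \cdot x^i y^{k+j}$ also divides $t$, and so lies in $\OO$. Column $x^i y^{k+j}$ of $C$ then has no extreme entry, and every term of the sum is $0$. Consequently, when $\OO$ is divided into the three blocks $\{y^k \mid k < u\}$, $\{y^u\}$, and the rest (the first and last may be empty), we have
\[
   G\ =\ \begin{pmatrix} \Id & * & * \\ 0 & 1+f & * \\ 0 & 0 & \Id \end{pmatrix},
   \qquad
   f\ =\ \sum_{i=0}^{a} \sum_{j=0}^{b} z^{i+1} w^{j+1}\, \rho_{y^u,\, x^i y^{u+j}}.
\]
Since $\det G = 1$, it follows that $f = 0$ in $R[z,w]/(z^{a+2}, w^{b+2})$. But the coefficient of $z^{a+1} w^{b+1}$ in $f$ is $\rho_{y^u,t} \neq 0$, a contradiction.

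(2) By (1) and Lemma \ref{lem:count}, the stated $(\nu-2)\mu$ entries generate $I(\BO)$. Krull's height theorem says that a minimal prime over an ideal with $r$ generators in a Noetherian ring has height at most $r$. Every component of $\BO$ therefore has dimension at least $\mu\nu - (\nu-2)\mu = 2\mu$. By Lemma \ref{lem:dim}, $\BO$ is nonempty and equality holds. Thus the number of generators equals the codimension, and by Krull's theorem no smaller number suffices.
\qedsymbol

\begin{rem}
The entry $\rho_{y^u,\, x^a y^{u+b}}$ occurs in $f$ with coefficient $1$. In the trace syzygies, the constant term of its coefficient is $0$, $b+1$, or $-(a+1)$ \cite[Prop.\ 8.2]{Huib}, which accounts for the restriction to characteristic $0$ there. The difference is already visible in Example \ref{exmp:box}: for $\rho_{1,xy}$ these constants are $0$ and $\pm 2$, all of which vanish in characteristic $2$.
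\end{rem}

\begin{thebibliography}{99}

\bibitem{Bro} L. G. Brown, \emph{The determinant invariant for operators with trace class self commutators}, Proceedings of a Conference on Operator Theory, Lecture Notes in Math., vol.~345, Springer, 1973, pp.~210--228.

\bibitem{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ger} M. Gerstenhaber, \emph{On dominance and varieties of commuting matrices}, Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem{Gin} V. Ginzburg, \emph{Lectures on Nakajima's quiver varieties}, arXiv:0905.0686.

\bibitem{HH} J. W. Helton and R. E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Proceedings of a Conference on Operator Theory, Lecture Notes in Math., vol.~345, Springer, 1973, pp.~141--209.

\bibitem{Huib} M. E. Huibregtse, \emph{Some syzygies of the generators of the ideal of a border basis scheme}, arXiv:0908.0509.

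\bibitem{KLR} M. Kreuzer, L. N. Long, and L. Robbiano, \emph{Optimal re-embeddings of border basis schemes}, arXiv:2207.08115.

\bibitem{KR} M. Kreuzer and L. Robbiano, \emph{Deformations of border bases}, Collect. Math. \textbf{59} (2008), 275--297.

\bibitem{MT} T. S. Motzkin and O. Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Nak} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series, vol.~18, Amer. Math. Soc., 1999.

\bibitem{Pin} J. D. Pincus, \emph{Commutators and systems of singular integral equations. I}, Acta Math. \textbf{121} (1968), 219--249.

\bibitem{Rob} L. Robbiano, \emph{Border bases and border basis schemes}, arXiv:2607.18948.

\end{thebibliography}

\end{document}
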